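\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{An exactly solvable sideband CZ gate for multimode superconducting P-mon qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multimode superconducting circuits store a qubit in a protected mode and couple it to its neighbors through a separate mediator mode. For P-mon qubits, microwave driving of the mediators has produced a CZ gate with a fidelity of $99.62(4)\%$ in $180$~ns. That gate is slow because the drive must resolve the small mediator-mediator splitting. We derive a gate that needs no such selectivity. One flux-modulation pulse sends the excitation of one qubit through the mediators and back, and the other qubit determines the sign with which it returns. The mediators never hold more than one excitation, so their anharmonicity drops out and the pulse follows in closed form. With the measured parameters and the decoherence channels of the existing device, the gate takes $74$~ns and its fidelity is provably at least $99.80\%$, which halves the error. Stronger couplings give gates of $34$ to $9$~ns with no coherent error, and fidelities of at least $99.91\%$ to $99.975\%$ at the same coherence times. These results are analytical and hold in the rotating-wave model. They have not been tested experimentally.
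\end{abstract}

\maketitle

\section{Introduction}
A superconducting processor needs qubits that interact strongly during a gate and negligibly at all other times. For linearly coupled transmons these requirements compete, since the coupling that drives the gate also causes a static $ZZ$ interaction. Tunable couplers resolve the conflict with additional circuit elements, and they have reached CZ fidelities of $99.9\%$ and slightly above \cite{Li2024,Marxer2025,Zhang2026}.

Multimode qubits instead assign storage and coupling to different modes of one circuit, which interact through a cross-Kerr term \cite{Gambetta2011,Finck2021}. The P-mon combines a fixed-frequency qubit mode with a flux-tunable mediator mode \cite{Pfeiffer2024}. Pfeiffer \emph{et al.} coupled the mediators of two P-mons and drove one qubit-state-dependent transition through a full cycle, obtaining a $180$~ns CZ gate with a fidelity of $99.62(4)\%$ \cite{Pfeiffer2026}. To our knowledge this remains the best P-mon gate. Selective driving of an auxiliary mode has also given $99.7\%$ in $140$~ns with a transmon coupler \cite{Shirai2026}, and a simulated $17$~ns gate for the proposed arm qubit, whose internal cross-Kerr interaction can exceed $1$~GHz \cite{Kline2025}.

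In the P-mon gate, the unwanted transitions lie only one mediator-mediator coupling away from the target. A larger coupling helps only until the drive begins to reach the higher levels of the weakly anharmonic mediators. Gates between microwave cavities avoid higher levels by moving an excitation that is already present into a mode whose frequency depends on the other qubit \cite{Rosenblum2018,QCI2025,Penas2022}. For two modes, Tsunoda \emph{et al.} found a constant beam-splitter pulse that does this exactly \cite{Tsunoda2023}. Their solution does not apply to P-mons, where the excitation must cross a second mode and a fixed coupling that can be much weaker than the cross-Kerr interaction.

Here, we solve this problem for the P-mon architecture. A flux-modulation sideband \cite{Beaudoin2012} connects the qubit and mediator modes of one P-mon, using the asymmetry-induced exchange that was suggested as a resource in Ref.~\cite{Pfeiffer2024}. We determine when a constant pulse returns the excitation completely for both states of the other qubit, give closed-form pulses and their speed limits, and bound the fidelity in the presence of decoherence.

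\section{Sideband-coupled P-mon architecture \label{sec:model}}
Two P-mons $\mu=1,2$, with qubit modes $\A_\mu$ and mediator modes $\B_\mu$, are connected by a bus resonator. After elimination of the far-detuned bus they are described by \cite{Pfeiffer2026} ($\hbar=1$)
\begin{align}
\hat H=&\sum_{\mu}\sum_{m=\A,\B}\Big[\omega_{m\mu}\hat n_{m\mu}+\frac{\alpha_{m\mu}}{2}\hat n_{m\mu}(\hat n_{m\mu}-1)\Big]\nonumber\\
&+\sum_\mu\alpha_{\A\B\mu}\hat n_{\A\mu}\hat n_{\B\mu}+g_{\B\B}(\hat a_{\B1}^\dagger\hat a_{\B2}+\text{h.c.}),\label{eq:H}
\end{align}
with $\hat n=\hat a^\dagger\hat a$. We truncate none of the modes, and we write $g=|g_{\B\B}|$ and $\chi=-\alpha_{\A\B1}>0$.

If the two qubit junctions of P-mon 2 are unequal, a small part of the current of mode $\A_2$ flows through its SQUID. Modulating the flux at $\omega_d\approx\omega_{\B2}-\omega_{\A2}$ then adds, in the rotating-wave approximation,
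\begin{align}
\hat H_d=\Omega\,(e^{-i\omega_dt}\hat a_{\B2}^\dagger\hat a_{\A2}+\text{h.c.}),\qquad \Omega\simeq\eta\,\xi/2.\label{eq:Hd}
\end{align}
Here $\xi$ is the modulation amplitude of the mediator frequency, and $\eta$ is the ratio of the zero-point phases of $\A_2$ and $\B_2$ across the SQUID (see Appendix~\ref{app:sideband}). P-mon 1 is not driven and can remain symmetric.

The Hamiltonian $\hat H+\hat H_d$ conserves both $\hat n_{\A1}$ and $\hat M=\hat n_{\A2}+\hat n_{\B2}+\hat n_{\B1}$. The computational states $\ket{q,0}_\A$ have $M=0$ and do not respond to the drive. The states $\ket{q,1}_\A$ have $M=1$ and remain in the span of the three states $\ket{\A_2},\ket{\B_2},\ket{\B_1}$, labeled by the position of the excitation. We let $\A_1$ rotate at $\omega_{\A1}$, the mediators at a reference frequency $\omega_f$, and $\A_2$ at $\omega_f-\omega_d$. Absorbing signs into the basis states, we obtain
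\begin{align}
H_q=\begin{pmatrix}\delta_\A&\Omega&0\\ \Omega&\delta_2&g\\ 0&g&\delta_1-q\chi\end{pmatrix},\qquad q=0,1,\label{eq:Hq}
\end{align}
where $\delta_\A=\omega_{\A2}+\omega_d-\omega_f$ and $\delta_\mu=\omega_{\B\mu}-\omega_f$.

Equation~\eqref{eq:Hq} follows from Eqs.~\eqref{eq:H} and \eqref{eq:Hd} without approximation, and it has two useful properties. First, it contains no self-Kerr term, so higher levels are not populated however short the pulse is. Second, the decay of a mediator leaves the computational state $\ket{q,0}_\A$, which the drive cannot excite again.

\section{Device and interactions \label{sec:device}}
For a direct comparison we use the device of Ref.~\cite{Pfeiffer2026} at its published operating point. It has $g/2\pi=11.7$~MHz, $\chi/2\pi=164$~MHz, $\omega_{\A2}/2\pi=4.633$~GHz and $\omega_{\B2}/2\pi=6.449$~GHz. The qubit modes have $T_1=139$ and $141~\mu$s and $T_2=102$ and $78~\mu$s. We assign the measured lifetime of the hybridized mediator, $1/\Gamma_\B=12~\mu$s, to each mediator.

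This device already has the required asymmetry. Its fitted Josephson energies are $15.3$ and $15.3$~GHz for P-mon 1, but $15.0$ and $17.9$~GHz for P-mon 2. The normal modes of the fitted circuit give $\eta\approx0.066$. The sideband rate needed below, $\Omega/2\pi=6.8$~MHz, then corresponds to $\xi/2\pi\approx0.21$~GHz, or a flux amplitude of about $0.04\,\phi_0$. The chip can therefore stay as it is, although its flux line must be wired to transmit a tone at $1.82$~GHz. No static coupling is added, so the idle $ZZ$ interaction is unchanged.

\section{Sideband-activated CZ gate \label{sec:gate}}
A constant pulse of duration $T$ multiplies $\ket{q,1}_\A$ by
\begin{align}
u_q=\bra{\A_2}e^{-iH_qT}\ket{\A_2}=\sum_{E\in\,\mathrm{spec}\,H_q}w_E\,e^{-iET},\label{eq:u}
\end{align}
where $w_E$ is the weight of $\ket{\A_2}$ in the eigenstate of energy $E$. Every $w_E$ is positive, because an eigenvector of $H_q$ that vanishes on an end site vanishes everywhere. Hence $|u_q|=1$ holds only if all three phase factors coincide. The choice of $\omega_f$ shifts both spectra together and amounts to a virtual $Z$ gate \cite{McKay2017}. The pulse is thus an exact CZ gate if and only if, in units of $\pi/T$ and for some $\omega_f$, \emph{all eigenvalues of $H_0$ are even and all eigenvalues of $H_1$ are odd}.

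Rather than scanning the pulse parameters, we prescribe the two spectra and reconstruct the matrix. This is a classical inverse problem \cite{Hochstadt1974}, which is also used to design spin chains for state transfer \cite{Karbach2005}. We choose
\begin{align}
\mathrm{spec}\,H_0=\frac{\pi}{T}\{-2,0,2\},\quad
\mathrm{spec}\,H_1=\frac{\pi}{T}\{-N,-1,1\},\label{eq:spectra}
\end{align}
with a real number $N\geq3$. As shown in Appendix~\ref{app:dynamics}, these spectra are produced by $T=N\pi/\chi$ and
\begin{align}
g&=\frac{\pi}{T}\frac{\sqrt{3(N^2-3)}}{N},&
\Omega&=\frac{\pi}{T}\frac{N\sqrt{N^2-4}}{N^2-3},\nonumber\\
\delta_1&=\frac{\pi}{T}\frac{3}{N},&
\delta_\A&=-\frac{\pi}{T}\frac{N}{N^2-3},\label{eq:solution}
\end{align}
with $\delta_2=-\delta_1-\delta_\A$. For every odd $N$ the pulse is an exact CZ gate.

A given device fixes the ratio $g/\chi=\sqrt{3(N^2-3)}/N^2$, which takes every positive value up to $\sqrt2/3$. In general $N$ is then not an odd integer, and the level $-N$ returns with the wrong phase. This level has the weight
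\begin{align}
w_{-N}=\frac{3}{(N^2-1)(N^2-3)},\label{eq:w}
\end{align}
which bounds the resulting process infidelity. For the device of Sec.~\ref{sec:device} we find $N=24.22$ and $w_{-N}=8.8\times10^{-6}$. The pulse has $T=73.8$~ns, $\Omega/2\pi=6.78$~MHz and $(\delta_\A,\delta_2,\delta_1)/2\pi=(-0.28,-0.56,0.84)$~MHz.

The mechanism is simplest for $g\ll\chi$, where $T\to\sqrt3\,\pi/g$. If $q=1$, mode $\B_1$ is out of resonance, and the excitation makes one round trip to $\B_2$ and changes sign. If $q=0$, the three modes have energies $0$ and $\pm\sqrt{\Omega^2+g^2}=\pm2\Omega$, and the excitation returns with its sign unchanged. Both cases are driven resonantly, so no transition on the scale of $g$ has to be avoided.

The same analysis gives the speed limits. Every constant pulse that realizes an exact CZ gate under Eq.~\eqref{eq:Hq} satisfies
\begin{align}
T\geq 3\pi/\chi\quad\text{and}\quad T\geq\sqrt2\,\pi/g,\label{eq:limit}
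\end{align}
and the solution $N=3$ attains both bounds. The $74$~ns pulse is $22\%$ longer than the second bound. Attaining that bound at weak coupling would require $\Omega\approx\chi/2$, a twelve times stronger sideband.

Finally, the bus need not be eliminated. If it is placed inside the tuning range of the mediators, the excitation travels along the chain $\A_2$--$\B_2$--bus--$\B_1$, with mediator-bus couplings $g_{\B r,\mu}$. Let $\omega_{\A2}+\omega_d$, $\omega_{\B2}$ and $\omega_{\B1}-\chi/2$ all equal the bus frequency. An exact CZ gate is then obtained for
\begin{align}
T=\frac{4\pi}{\chi},\quad(\Omega,g_{\B r,2},g_{\B r,1})=\frac{\chi}{8}\big(\sqrt7,\sqrt{12},\sqrt{15}\big).\label{eq:bus}
\end{align}
This solution is the eight-site chain of Christandl \emph{et al.} \cite{Christandl2004} folded at its center, with the state of qubit 1 in the role of the mirror parity. Its bus couplings, $71$ and $79$~MHz, are about half the $141$~MHz implied by $g$ and the bus detuning of the existing device.

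\section{CZ-gate performance \label{sec:performance}}
We include the error channels with which Ref.~\cite{Pfeiffer2026} reproduces its benchmarking data. These are qubit decay at rates $\Gamma_{1,\mu}=1/T_1$, qubit dephasing at rates $\Gamma_{\phi,\mu}=1/T_2-1/(2T_1)$, and mediator decay at the rate $\Gamma_\B$. We also use the same definition of the average gate fidelity $\mathcal F$. The pulse shape enters through one number $s$, the time-averaged population outside $\A_2$, summed over the inputs $\ket{0,1}_\A$ and $\ket{1,1}_\A$. Appendix~\ref{app:bound} shows that the solution of the master equation obeys
\begin{align}
1-\mathcal F\leq\varepsilon_\A+\varepsilon_\B+\tfrac45\big(\sqrt w+\Lambda T\big)^2,\label{eq:bound}
\end{align}
where
\begin{align}
\varepsilon_\A&=\frac{4T}{5}\Big[\frac{\Gamma_{1,1}+\Gamma_{\phi,1}}{2}+\Gamma_{1,2}\,\bar p+2\Gamma_{\phi,2}\,\bar p(1-\bar p)\Big],\nonumber\\
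\varepsilon_\B&=\frac{s}{5}\,\Gamma_\B T,\qquad \bar p=\frac{2-s}{4},\nonumber\\
\Lambda&=\Gamma_{1,1}+\max(\Gamma_\B,\Gamma_{1,2})+\frac{\Gamma_{\phi,1}+\Gamma_{\phi,2}}{2}.\label{eq:budget}
\end{align}
Here $w=0$ for the exact solutions and $w=w_{-N}$ otherwise. The last term of Eq.~\eqref{eq:bound} covers the coherent error and all higher orders in the decoherence rates.

\begin{table*}
\caption{\label{tab:gates}Pulse parameters and fidelity bounds from Eqs.~\eqref{eq:solution} and \eqref{eq:bus}--\eqref{eq:budget}, for $\chi/2\pi=164$~MHz and the coherence times of Sec.~\ref{sec:device}, which give $\Lambda=0.0983~\mu\text{s}^{-1}$. The resonant bus is assigned the mediator lifetime of $12~\mu$s. Only the first row is a measurement.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Gate & $T$ (ns) & $g/2\pi$ (MHz) & $\Omega/2\pi$ (MHz) & $s$ & $\varepsilon_\A$ ($10^{-4}$) & $\varepsilon_\B$ ($10^{-4}$) & $\mathcal F$ (\%)\\
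\colrule
Selective drive \cite{Pfeiffer2026} & 180 & 11.7 & & & & & $99.62(4)$\\
Same device, $N=24.22$ & 73.8 & 11.7 & 6.8 & 0.907 & 7.28 & 11.16 & $\geq99.80$\\
$N=11$ & 33.5 & 25.5 & 15.0 & 0.909 & 3.30 & 5.08 & $\geq99.91$\\
$N=5$ & 15.2 & 53.3 & 34.2 & 0.927 & 1.49 & 2.35 & $\geq99.961$\\
Resonant bus & 12.2 & & 54.2 & 1.162 & 1.10 & 2.36 & $\geq99.965$\\
$N=3$ & 9.1 & 77.3 & 61.1 & 1.016 & 0.87 & 1.55 & $\geq99.975$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The results are listed in Tab.~\ref{tab:gates}. On the existing device the error is at most $1.93\times10^{-3}$, compared with the measured $3.8(4)\times10^{-3}$, and the gate is $2.4$ times faster. Reshaping the $180$~ns pulse cannot close this gap. To first order, qubit decoherence alone contributes $\frac25T\sum_\mu(\Gamma_{1,\mu}+\Gamma_{\phi,\mu})=2.1\times10^{-3}$ at that duration.

Since the solutions with odd $N$ have no coherent error, stronger couplings reduce the total error almost in proportion to $T$. The case $N=11$ exceeds $99.9\%$ with $2.2$ times the present coupling, the present asymmetry and $\xi/2\pi\approx0.46$~GHz. The last three rows lower the error by a factor of about $10$ to $16$ relative to Ref.~\cite{Pfeiffer2026}. They are also shorter than the $17$~ns arm-qubit gate, with a much weaker cross-Kerr interaction. They do not reach its simulated error of $8.6\times10^{-5}$, which assumes lifetimes about two to five times longer than those used here \cite{Kline2025}.

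These three rows have a cost that Tab.~\ref{tab:gates} does not show. At the same $\xi$ they need $\eta=0.15$ to $0.27$, and qubit 2 inherits a fraction of order $\eta^2$ of the loss and flux sensitivity of its mediator. Qubit 1 keeps its full protection. Of the three, the resonant bus best preserves the isolation of the idle qubits (see Appendix~\ref{app:corrections}).

The model also idealizes the pulse and the circuit. Appendix~\ref{app:calibration} proves that the three-mode solutions with odd $N$ remain exact, after recalibration, under sufficiently short pulse edges and sufficiently fast oscillating terms. Like the simulations of Ref.~\cite{Pfeiffer2026}, Eq.~\eqref{eq:bound} omits the residual qubit-qubit exchange, mediator dephasing and transitions to the eliminated bus. For these effects we have perturbative estimates rather than bounds (see Appendix~\ref{app:corrections}). On the existing device, the exchange and the bus together add about $2\times10^{-4}$. Slow mediator frequency noise of $100$~kHz rms would add about $1\times10^{-4}$.

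\section{Conclusion}
We have derived a CZ gate for P-mon qubits in which one qubit supplies the only excitation that enters the mediators. Its closure conditions form an inverse eigenvalue problem with closed-form solutions, and they do not involve the mediator anharmonicity. Within the rotating-wave model, the gate shortens the best reported P-mon operation from $180$ to $74$~ns on the same chip and halves its error. A resonant bus with a stronger sideband gives $12$~ns and at least $99.965\%$.

Only one P-mon in each pair needs an asymmetry. In a bipartite error-correction lattice this role could be given to the ancilla qubits. The data qubits would then stay symmetric, and their populations would not change during a gate. The next step is to measure the sideband rate and the mediator coherence under flux modulation, on which these predictions depend.

\appendix

\section{Effective sideband Hamiltonian \label{app:sideband}}
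Let $\phi_i$ be the phase of island $i$ of P-mon 2 relative to the center island, and define $x=(\phi_1-\phi_2)/2$, $y=(\phi_1+\phi_2)/2$ and $z=\phi_3$. A modulation $\delta E\cos\omega_dt$ of the SQUID energy adds $\frac12\delta E\,\hat z^2\cos\omega_dt$ to the linearized circuit Hamiltonian. We insert $\hat z=\sum_{m}z_m(\hat a_{m2}+\hat a_{m2}^\dagger)$ for $m=\A,\B$ and keep the terms that conserve the excitation number, which gives
\begin{align}
\xi\cos(\omega_dt)\,(\hat a_{\B2}+\eta\hat a_{\A2})^\dagger(\hat a_{\B2}+\eta\hat a_{\A2}),\label{eq:mod}
\end{align}
with $\xi=\delta E\,z_\B^2$ and $\eta=z_\A/z_\B$. The resonant part is Eq.~\eqref{eq:Hd}. The modulation of the mediator frequency multiplies $g$ by the Bessel factor $J_0(\xi/\omega_d)$. For the $74$~ns pulse this factor is $0.997$, well within the uncertainty of $g$.

To estimate $\eta$ we use Table~I of Ref.~\cite{Pfeiffer2026}. After removing the common mode of the four islands, the capacitance matrix in the coordinates $(x,y,z)$ is
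\begin{align}
C=\begin{pmatrix}198.6&0&0\\0&71.07&-62.35\\0&-62.35&69.33\end{pmatrix}\text{fF}.
\end{align}
At $\phi_2/\phi_0=0.356$ the SQUID energy is $55.9$~GHz, so the curvature of the potential is
\begin{align}
K=\begin{pmatrix}32.9&-2.9&0\\-2.9&32.9&0\\0&0&55.9\end{pmatrix}\text{GHz}.
\end{align}
In these units the two lowest solutions of $Kv=\lambda Cv$ are
\begin{align}
\lambda_\A&=0.1634,& v_\A&=(1,\;0.1530,\;-0.0350),\nonumber\\
\lambda_\B&=0.3118,& v_\B&=(-0.0999,\;1,\;-0.5672).
\end{align}
With $z_m^2\propto\sqrt{\lambda_m}\,v_{m,z}^2/(v_m^TKv_m)$ we obtain $\eta=0.066$. The same modes give a mediator flux slope of $5.3$~GHz$/\phi_0$. The linearized frequencies are about $8\%$ above the measured ones, so these two numbers are estimates. They set the required flux amplitude and do not enter Eqs.~\eqref{eq:solution} or \eqref{eq:bound}.

\section{Single-excitation dynamics \label{app:dynamics}}
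In this appendix all frequencies are in units of $\pi/T$, so that $\chi=N$. Let $P(x)=\det(x-H_0)$, $Q(x)=\det(x-H_1)$ and $R(x)=(x-\delta_\A)(x-\delta_2)-\Omega^2$. Expanding the determinants along the last row gives
\begin{align}
Q=P+NR,\qquad P=(x-\delta_1)R-g^2(x-\delta_\A).\label{eq:PQ}
\end{align}
The two spectra therefore determine $N$ and $R$. Dividing $P$ by $R$ yields $\delta_1$, $g^2$ and $\delta_\A$, and the coefficients of $R$ then yield $\delta_2$ and $\Omega^2$.

For Eq.~\eqref{eq:spectra} we have $P=x^3-4x$ and $Q=(x+N)(x^2-1)$, and hence $R=x^2+3x/N-1$. The division reads
\begin{align}
P=\Big(x-\frac3N\Big)R-\frac{3(N^2-3)}{N^2}\Big(x+\frac{N}{N^2-3}\Big).
\end{align}
Together with $\delta_\A+\delta_2=-3/N$ and $\Omega^2=1+\delta_\A\delta_2$, this is Eq.~\eqref{eq:solution}.

The weights follow from the resolvent $G=(x-H_0)^{-1}$. It has the elements $\bra{\A_2}G\ket{\B_1}=\Omega g/P$ and $\bra{\B_1}G\ket{\B_1}=R/P$. Dividing the squared residue of the first by the residue of the second gives $w_E=\Omega^2g^2/[R(E)P'(E)]$. The same holds for $H_1$ with $Q'$ in place of $P'$. Since $\Omega^2g^2=3(N^2-4)/(N^2-3)$, we find Eq.~\eqref{eq:w} and
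\begin{align}
w_0&=\frac{3(N^2-4)}{4(N^2-3)},\qquad w_{\pm2}=\frac{N(N\mp2)}{8(N^2-3)},\nonumber\\
w_{\pm1}&=\frac{N(N^2-4)}{2(N\pm1)(N^2-3)}.
\end{align}
Equation~\eqref{eq:u} now gives $u_0=1$ and $u_1=-1+w_{-N}(1+e^{i\pi N})$. The process fidelity without decoherence is
\begin{align}
\tfrac1{16}|2+u_0-u_1|^2\geq(1-w_{-N}/2)^2\geq1-w_{-N}.\label{eq:coh}
\end{align}
In the time average of the population of $\A_2$, cross terms between levels with an even spacing vanish. Therefore
\begin{align}
s=2-\sum_Ew_E^2,\label{eq:s}
\end{align}
where the sum runs over both spectra. If $N$ is not odd, the remaining cross terms change $s$ by at most $2w_{-N}/[\pi(N-1)]$, which is below $3\times10^{-7}$ for $N=24.22$.

We next prove Eq.~\eqref{eq:limit} for an arbitrary exact solution. The matrices $H_0$ and $H_1$ differ by the rank-one term $N\ket{\B_1}\bra{\B_1}$, and $\ket{\B_1}$ overlaps with every eigenvector. Their eigenvalues $E_k$ and $E_k'$ therefore interlace strictly,
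\begin{align}
E_1'<E_1<E_2'<E_2<E_3'<E_3.
\end{align}
For an exact gate the five gaps $m_1,\dots,m_5$ in this sequence are odd integers. Taking traces gives $N=m_1+m_3+m_5\geq3$, which is the first bound.

For the second bound we expand $Q/P$ at large $x$ in two ways. Equation~\eqref{eq:PQ} and the series of the resolvent give
\begin{align}
\frac QP=1+N\Big(\frac1x+\frac{\delta_1}{x^2}+\frac{\delta_1^2+g^2}{x^3}+\dots\Big).
\end{align}
If $\tau$ is uniformly distributed on the union of the intervals $[E_k',E_k]$, we also have
\begin{align}
\ln\frac QP=N\Big\langle\frac1{x-\tau}\Big\rangle=N\Big(\frac1x+\frac{\langle\tau\rangle}{x^2}+\frac{\langle\tau^2\rangle}{x^3}+\dots\Big).
\end{align}
Comparing coefficients yields $\delta_1=\langle\tau\rangle+N/2$ and $g^2=\mathrm{Var}\,\tau-N^2/12$. We write $\tau=E_1'+v+h(v)$, where $v$ is uniform on $[0,N]$ and $h=m_2\Theta(v-m_1)+m_4\Theta(v-N+m_5)$, with the step function $\Theta$. Using $\mathrm{Var}\,v=N^2/12$ and $\mathrm{Cov}[v,\Theta(v-a)]=a(N-a)/(2N)$, we arrive at
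\begin{align}
g^2=\frac{m_2m_1(N-m_1)+m_4m_5(N-m_5)}{N}+\mathrm{Var}\,h.
\end{align}
The two steps in $h$ are positively correlated, so $g^2$ increases with $m_2$ and $m_4$. It thus suffices to take $m_2=m_4=1$. If $m_1=m_5=1$, then $\mathrm{Var}\,h=2/N$ and $g^2=2$. Otherwise one of $m_1,m_5$ lies between $3$ and $N-2$, so that $N\geq5$ and $g^2>[2(N-2)+N-1]/N\geq2$. This proves the second bound. Equality holds only for the gaps $(1,1,N-2,1,1)$, for which Eq.~\eqref{eq:PQ} gives $\Omega^2=N^2/4-1$.

To obtain Eq.~\eqref{eq:bus}, we consider a spin $J=n-\frac12$, whose operator $J_x$ has the elements \cite{Christandl2004}
\begin{align}
\bra{m+1}J_x\ket m=\tfrac12\sqrt{n^2-(m+\tfrac12)^2}.
\end{align}
In the basis $(\ket m\pm\ket{-m})/\sqrt2$ with $m=J,\dots,\frac12$, it splits into two chains of $n$ sites. The chains have the same couplings $\frac12\sqrt{n^2-k^2}$, $k=n-1,\dots,1$. Their diagonals vanish except on the last site, where they equal $\pm n/2$. They are therefore the $n$-site versions of $H_0$ and $H_1$ with $\chi=n$. Since $e^{-i\pi J_x}\ket m=(-i)^{2J}\ket{-m}$, their propagators are $\pm(-i)^{2J}$ times the identity, which is a CZ gate up to a virtual $Z$ rotation. The case $n=2$ is the pulse of Ref.~\cite{Tsunoda2023}, $n=3$ is our solution $N=3$, and $n=4$ is Eq.~\eqref{eq:bus}. For $n=4$ the weights in each chain are the binomial values $\{1,21,35,7\}/64$, and Eq.~\eqref{eq:s} gives $s=1.162$.

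\section{Fidelity bound \label{app:bound}}
As in Ref.~\cite{Pfeiffer2026}, we use $\mathcal F=(4F_p+1)/5$ \cite{Nielsen2002}. The process fidelity $F_p$ is evaluated on a state in which the qubits are maximally entangled with a reference system and the mediators are empty. The collapse operators $\hat L$ are $\sqrt{\Gamma_{1,\mu}}\,\hat a_{\A\mu}$, $\sqrt{\Gamma_{\phi,\mu}/2}\,(1-2\hat n_{\A\mu})$ and $\sqrt{\Gamma_\B}\,\hat a_{\B\mu}$. A resonant bus is treated as a third mediator.

The subspace with $n_{\A1}\leq1$ and $M\leq1$ is invariant under the master equation, and on it $\|\sum\hat L^\dagger\hat L\|\leq\Lambda$. The dissipator $\mathcal D_t$ in the interaction picture of the pulse therefore satisfies $\|\mathcal D_tX\|_1\leq2\Lambda\|X\|_1$ for Hermitian $X$. Let $\Pi$ be the projector onto the initial state. The equation $\dot\rho=\mathcal D_t\rho$ implies $\|\rho(t)-\Pi\|_1\leq2\Lambda t$, and hence
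\begin{align}
\rho(T)=\Pi+\int_0^T\mathcal D_t\Pi\,dt+Y,\quad\|Y\|_1\leq2(\Lambda T)^2,
\end{align}
where $Y=\int_0^T\mathcal D_t[\rho(t)-\Pi]\,dt$. Because $Y$ is Hermitian and traceless, $|\mathrm{tr}\,\Pi Y|\leq(\Lambda T)^2$. It follows that
\begin{align}
1-\mathrm{tr}\,\Pi\rho(T)\leq\sum_L\int_0^T\!\big(\langle\hat L^\dagger\hat L\rangle-|\langle\hat L\rangle|^2\big)dt+(\Lambda T)^2,\label{eq:first}
\end{align}
with expectation values taken along the lossless evolution. The integral is the usual first-order error \cite{Abad2022}.

The lowering operators have zero mean, since they change a conserved quantity. We have $\langle\hat n_{\A1}\rangle=\frac12$ at all times, so qubit 1 contributes $(\Gamma_{1,1}+\Gamma_{\phi,1})T/2$. The mean mediator population is $s/4$, which contributes $s\Gamma_\B T/4$. The population $p(t)=\langle\hat n_{\A2}\rangle$ has the mean $\bar p$, so the decay of qubit 2 contributes $\Gamma_{1,2}\,\bar p\,T$. Its dephasing contributes $2\Gamma_{\phi,2}\int p(1-p)\,dt$, which is at most $2\Gamma_{\phi,2}\,\bar p(1-\bar p)T$ by concavity. The sum in Eq.~\eqref{eq:first} is thus at most $\frac54(\varepsilon_\A+\varepsilon_\B)$.

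Let $\Pi'$ project onto the target state in the same picture, so that $F_p=\mathrm{tr}\,\Pi'\rho(T)$. Equation~\eqref{eq:coh} gives $\mathrm{tr}\,\Pi'\Pi\geq1-w$, and therefore $\|\Pi'-\Pi\|\leq\sqrt w$. Consequently,
\begin{align}
F_p&=\mathrm{tr}\,\Pi'\Pi+\mathrm{tr}\,\Pi(\rho-\Pi)+\mathrm{tr}\,(\Pi'-\Pi)(\rho-\Pi)\nonumber\\
&\geq1-w-\tfrac54(\varepsilon_\A+\varepsilon_\B)-(\Lambda T)^2-2\sqrt w\,\Lambda T,
\end{align}
which is Eq.~\eqref{eq:bound}. Reference~\cite{Pfeiffer2026} describes mediator decay by the single operator $\hat L=\sqrt{\Gamma_\B/2}\,(\hat a_{\B1}+\hat a_{\B2})$. This operator obeys $\hat L^\dagger\hat L\leq\Gamma_\B(\hat n_{\B1}+\hat n_{\B2})$, so the bound holds for that choice as well.

\section{Pulse edges and calibration \label{app:calibration}}
We place the center of the pulse at $t=0$ and allow time-dependent $3\times3$ Hamiltonians with $H_q(-t)=H_q(t)^*$. This class includes symmetric ramps, frequency shifts that follow the envelope, and the oscillating terms of Eq.~\eqref{eq:mod}. If $V_q$ propagates the first half of the pulse, the full propagator is $V_q^TV_q$. Since $V_q^TV_q^*=1$, the state $\ket{\A_2}$ returns with the sign $+1$ if $V_q\ket{\A_2}$ is real, and with the sign $-1$ if it is imaginary. The gate is therefore exact at every zero of
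\begin{align}
f=\big(\mathrm{Im}\,V_0\ket{\A_2},\;\mathrm{Re}\,V_1\ket{\A_2}\big)\in\mathbb R^6.
\end{align}

By Eq.~\eqref{eq:PQ}, the six eigenvalues $\boldsymbol E$ of the constant matrices, in units of $\pi/T$, are smooth coordinates for the parameters near a solution with odd $N$. For the constant pulse, $V_q\ket{\A_2}=\sum_E\sqrt{w_E}\,e^{-i\pi E/2}\ket E$ with real eigenvectors $\ket E$. At the solution, $\sin(\pi E/2)$ vanishes for $q=0$ and $\cos(\pi E/2)$ vanishes for $q=1$, so variations of $w_E$ and $\ket E$ drop out of the derivative. We obtain $\partial f/\partial E=\pm\frac\pi2\sqrt{w_E}\,\ket E$ in the corresponding block. The Jacobian $D$ thus has orthogonal nonzero columns and is invertible.

On a small ball around the solution, the map $\boldsymbol E\mapsto\boldsymbol E-D^{-1}f(\boldsymbol E)$ at least halves the distance to the center. If a perturbation changes $f$ continuously and by a sufficiently small amount on this ball, the perturbed map still sends the ball into itself. By Brouwer's theorem it has a fixed point, which is an exact gate. This applies to sufficiently short ramps and, after an integration by parts, to sufficiently large $\omega_d$ at fixed $\xi$. We do not give a numerical threshold for either.

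One of the six parameters is the reference frequency $\omega_f$. The other five are set by $T$, $\omega_d$, $\xi$, the mediator detuning and the ratio $g/\chi$. The last is fixed by design or trimmed through the common mediator frequency. It only controls the phase of the level $-N$, which by Eq.~\eqref{eq:w} is unimportant at large $N$.

\section{Corrections outside the model \label{app:corrections}}
The results of this appendix are leading-order estimates. Unless stated otherwise they refer to the $74$~ns pulse and the parameters of Ref.~\cite{Pfeiffer2026}.

The modulation also drives a sideband from $\B_2$ to the bus at $8.143$~GHz. With the mediator-bus detuning $\Delta$, its rate is $k\approx g_{\B r}\xi/(2|\Delta|)=2\pi\times8.6$~MHz, and it is off resonance by $\Delta_s=2\pi\times122$~MHz. The level shift $k^2/\Delta_s=2\pi\times0.6$~MHz is removed by calibration. The additional eigenstate has the weight $(\Omega k/\Delta_s^2)^2=1.5\times10^{-5}$ for each $q$, which adds an error of about $2\times10^{-5}$. The counter-rotating part of the main sideband enters at the smaller order $(\Omega/2\omega_d)^2\approx3\times10^{-6}$.

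The device has a residual exchange $g_{\A\A}/2\pi=136$~kHz, and its state $\ket{0,2}_\A$ lies only $\Delta_c=2\pi\times9$~MHz below $\ket{1,1}_\A$. The two states mix with the amplitude $\kappa=\sqrt2\,g_{\A\A}/\Delta_c=0.021$. During the pulse, $\ket{\B_2}$ has an amplitude of approximately $\sin\Omega t$ and couples to the dressed state $\ket{0,2}_\A$ at the rate $\kappa\Omega$. The transferred amplitude is
\begin{align}
\frac{2\kappa\Omega^2\,|\cos(\Delta_cT/2)|}{\Delta_c^2-\Omega^2}\approx0.028,
\end{align}
which corresponds to an error of $1.5\times10^{-4}$. The state with $\A_2$ and $\B_2$ both excited is driven at the rate $\sqrt2\,\kappa\Omega$ with a detuning of $26$~MHz, and it adds up to about $5\times10^{-5}$. Both terms stem from the near-collision in this particular device.

Static mediator frequency offsets $\nu_\mu$ reduce $F_p$ by the variance of $\sum_\mu\nu_\mu\int_0^T\hat n_{\B\mu}(t)\,dt$. For a closed evolution this integral is diagonal in the eigenbasis of $H_q$. At large $N$, the integral for $\B_2$ equals $T/2$ with probability $5/16$ and vanishes otherwise. The integral for $\B_1$ equals $T/4$ with probability $3/16$, equals $3T/8$ with probability $1/16$, and vanishes otherwise. Independent offsets of variance $\sigma^2$ therefore add the error
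\begin{align}
\frac45\Big(\frac{55}{1024}+\frac{255}{16384}\Big)\sigma^2T^2\approx0.055\,\sigma^2T^2,
\end{align}
which is $1.2\times10^{-4}$ for $\sigma/2\pi=100$~kHz.

Finally, we consider the idle interaction of the redesigned circuits. If P-mon 1 is symmetric, the parity of its qubit mode is conserved, and no exchange with $\A_1$ arises from the asymmetry of P-mon 2. The remaining $ZZ$ shift is approximately $\chi$ times the weight of the dressed mode $\A_2$ on $\B_1$. Let $\theta$ be the qubit-mediator mixing angle of P-mon 2 and $\Delta_{\A\B}$ the detuning of these two modes. The resonant bus gives $\chi(\theta g_{\B r,1}g_{\B r,2}/\Delta_{\A\B}^2)^2\approx2\pi\times0.5\,\theta^2$~kHz. A direct coupling of $77$~MHz gives $\chi(\theta g/\Delta_{\A\B})^2\approx2\pi\times300\,\theta^2$~kHz. The resonant bus is preferable because it transmits strongly at the mediator frequency and only weakly at the qubit frequency.

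\end{document}
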